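\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{On universality of the joint law of all eigenvalues for the deformed Gaussian Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the joint law of all eigenvalues of $H^{(0)}+\sqrt t\,W$, where $W$ is a GUE matrix, depends on the hermitian matrix $H^{(0)}$. For two arbitrary deformations we bound the Hellinger distance between the two laws from above and from below by one explicit functional: a weighted square integral of the smoothed difference of their counting functions. Nothing is assumed about the dimension $n$, the deformations or $t$, and the constants are absolute. The two bounds differ by a rescaling of $t$. The rescaling factor is bounded under a doubling condition and is always $O(\log n)$. Up to this factor, we thus find the time at which Dyson's Brownian motion forgets the difference between any two initial configurations.
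\end{abstract}

\section{Introduction}
Let
\begin{equation}\label{H}
H=H^{(0)}+\sqrt t\,W,
\end{equation}
where $H^{(0)}$ is a non-random hermitian $n\times n$ matrix with eigenvalues $a=(a_1,\dots,a_n)$, and $W$ is a GUE matrix with $\E|W_{jk}|^2=1$. We write $P_a^t$ for the law of the ordered eigenvalues of $H$. The choice $t=1/n$ gives the deformed GUE in its usual normalization. As a function of $t$, $P^t_a$ is the transition law of Dyson's Brownian motion \cite{Dy}.

The limiting eigenvalue density of (\ref{H}) depends on $H^{(0)}$ \cite{Pa,Bi}, while the local statistics largely do not. With the help of the determinant formulas of \cite{BH,Jo}, this was shown in the bulk in \cite{Jo,Sh09,CNV} and at the edge in \cite{Sh11,CP}. Dynamical proofs, which reach short times and other symmetry classes, are given in \cite{LY,LSY} for the bulk and in \cite{LYe,HXX} for the edge. Two coupled motions started from generalized Wigner matrices can be compared particle by particle, in the bulk \cite{Bo} and throughout the spectrum \cite{LX}. All these results require some regularity of the initial data.

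Less is known about the law $P_a^t$ as a whole. Its likelihood ratios have been found for deformations of low rank \cite{JO,JCL}. For general $a,b$, comparing the two Gaussian matrix laws shows that $P_a^t$ and $P_b^t$ are close when $\sum(a_j-b_j)^2\ll t$. This bound is used in the proof of cutoff on logarithmic time scales \cite{BCL} and, together with a transportation estimate, in \cite{CL}. It is blind to the cancellations that produce universality.

In this paper we ask when \emph{every} statistic of the spectrum has nearly the same law for two given deformations $a$ and $b$. We give a two-sided, non-asymptotic answer that covers bulk, edges, cusps, outliers and multiple eigenvalues at once. We know of no earlier estimate of this kind.

We use the squared Hellinger distance $\sH^2=1-\int\sqrt{dP_a^t\,dP_b^t}$, the total variation distance $d_{TV}$, and $\chi^2=\int(dP_b^t/dP_a^t-1)^2dP_a^t$. Recall that $\sH^2\le d_{TV}\le\sqrt2\,\sH$ and $\sH^2\le\chi^2$.

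Put $p_a(w)=\prod(w-a_j)$ and $r=p_b/p_a$. Let $h$ be the branch of $\log r$ in the upper half-plane $\C^+$ that vanishes at infinity. For $w=x+iy\in\C^+$,
\[
\vartheta(w):=\Im h(w)=\int\frac{y\,\big(\#\{j:a_j\le u\}-\#\{j:b_j\le u\}\big)}{(x-u)^2+y^2}\,du .
\]
Thus $\vartheta/\pi$ is the difference of the counting functions, smoothed on the scale $y$. Set
\[
I_a(w)=\sum_j|w-a_j|^{-2},\qquad \Lambda_s=\{w\in\C: sI_a(w)<1\},\qquad\Omega_s=\C\setminus\Lambda_s ,
\]
and $\Lambda_s^+=\Lambda_s\cap\C^+$. This is the subordination domain of \cite{Bi}. For $s=1/n$ its boundary is the steepest descent contour of \cite{Sh09,Sh11}. Our functional is
\begin{equation}\label{E}
\cE_s=\cE_s(a,b)=\int_{\Lambda_s^+}\vartheta(x+iy)^2\,\frac{dx\,dy}{y^2}\in[0,\infty].
\end{equation}
It does not increase with $s$. Finally, let $d_1(w)\le\dots\le d_n(w)$ be the distances from $w$ to the points $a_j$, and define
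\[
I_a^*(w)=\max_k\frac{k}{d_k(w)^2},\qquad D_s=\{w:sI^*_a(w)\ge1\},\qquad \kappa=\sup_{w\ne a_j}\frac{I_a(w)}{I_a^*(w)} .
\]
Since $d_k^{-2}\le I_a^*/k$, we have $1\le\kappa\le1+\log n$ and $D_s\subset\Omega_s\subset D_{\kappa s}$.

Our results are as follows.

\begin{theorem}\label{t1}
There is an absolute constant $C_0$ such that for all $n\ge1$, all $a,b\in\R^n$ and all $t>0$:

(1) $\sH^2\ge C_0^{-1}\min\{1,\cE_{64t}\}$.

(2) If $\Omega_{512s}\subset D_{t/C_0}$, in particular if $s=t/(512C_0\kappa)$, then $\sH^2\le C_0\cE_s$. If also $C_0\cE_s\le1$, then $\chi^2\le C_0\cE_s$.
\end{theorem}

\textit{Remarks}

1. Let $\nu(u,\rho)=\#\{j:|a_j-u|\le\rho\}$. Suppose that for some $K$ and some $q<2$,
\begin{equation}\label{doub}
\nu(a_j,\lambda\rho)\le K\lambda^q\,\nu(a_j,\rho)\quad\text{for all }j,\ \rho>0,\ \lambda\ge1 .
\end{equation}
Then $\kappa\le C(K,q)$ (see Section 4). This holds, for instance, for the quantiles of the semicircle law. No condition on $b$ is needed.

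2. If the gaps of $a$ are of order $1/n$ and $s=m/n^2$ with $1\ll m\le n$, then $\Lambda_s$ is roughly the set of points farther than $m/n$ from the spectrum. The theorem then says that the eigenvalues of $H$ see the counting function of $H^{(0)}$ only through its averages over $m$ or more spacings.

3. Since $\sH^2$ is jointly convex, (2) extends to random deformations independent of $W$. For any coupling of them, $\sH^2\le\E\min\{1,C_0\cE_{t/(512C_0\kappa)}\}$.

4. We do not know whether $\kappa$ can be replaced by an absolute constant for every $a$. We do not treat the real symmetric case, and we make no attempt at sharp constants.

\begin{theorem}\label{t2}
Let $p_a\ne p_b$ and $t_*=\inf\{s:\cE_s\le1\}$. With an absolute constant $C$, for all $t>0$,
\[
1-C\sqrt{t/t_*}\le d_{TV}(P_a^t,P_b^t)\le C\sqrt{\kappa t_*/t}.
\]
\end{theorem}

\textit{Remark.} Let $a$ and $b$ be the zeros of $T_n$ and of $T_n-1/2$, where $T_n$ is the Chebyshev polynomial. Then $\kappa\le C$ and $t_*\asymp n^{-2}\log n$ (see Section 4). The two laws therefore merge at $\log n$ times the microscopic time $n^{-2}$. Comparing the matrix laws gives only the macroscopic time $1/n$.

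\medskip
In \cite{Sh11} the hypotheses are stated through the Stieltjes transform $f_a(z)=n^{-1}\sum(a_j-z)^{-1}$ away from the limiting support. In that setting our result takes the following form.

\begin{theorem}\label{t3}
Let $t=1/n$, and let the normalized counting measure of $a=a^{(n)}$ converge weakly to a measure $N^{(0)}$ with compact support $S$. Assume that

(i) $\limsup_{\rho\to0}\rho^{-2}N^{(0)}((u-\rho,u+\rho))=\infty$ for every $u\in S$;

(ii) $\max_j\dist(a_j,S)\to0$.

\noindent Then there are $\delta,R,C>0$ such that for all large $n$ and every $b\in\R^n$,
\[
C^{-1}\min\Big\{1,\ n\max_{|z|=R}|f_a-f_b|\Big\}\le\sH\le C\,n\sup_{\dist(z,S)\ge\delta}|f_a-f_b| .
\]
\end{theorem}

\textit{Remark.} Suppose that $S$ is an interval containing all $a_j$ and $b_j$, and that the first $m$ moments of $a$ and $b$ agree. Polynomial approximation of $(u-z)^{-1}$ gives $\sH\le Cne^{-cm}$. Hence $O(\log n)$ moments of $H^{(0)}$ determine the law of the entire spectrum. The order $\log n$ is optimal: for the zeros of $T_{m+1}$ and $T_{m+1}-1/2$, each repeated $n/(m+1)$ times, the lower bound gives $\sH\ge c\min\{1,nC^{-m}\}$.

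\medskip
Section 2 contains the proof of Theorem \ref{t1}. It uses neither determinant formulas nor local laws. We pass to the deformed Ginibre ensemble by the Segal--Bargmann transform \cite{Ba} (see \cite{HH} for a related use) and then argue by plurisubharmonicity. The lemmas stated in Section 2 are proved in Section 3. Theorems \ref{t2} and \ref{t3} are proved in Section 4.

In Sections 2 and 3, $C,c,C_1,\dots$ are positive absolute constants, and $C,c$ may change from line to line. The open disc is denoted by $B(w,\rho)$.

\section{The proof of Theorem \ref{t1}}
Let $Z_t$ denote a square matrix with independent circular complex Gaussian entries of variance $t$. Put $p_X(w)=\det(w-X)$ and $A=\mathrm{diag}(a)$. We identify monic polynomials of degree $n$ with points of $\C^n$ through their coefficients.

\begin{proposition}\label{pSB}
The relation $F(p_u)=\int f\,dP_u^t$, $u\in\R^n$, is a bijection between real symmetric polynomials $f$ in $n$ variables and real polynomials $F$ in the coefficients. Moreover,
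\begin{equation}\label{SB}
\int f^2dP_a^t=\E\,|F(p_{A+Z_t})|^2 .
\end{equation}
\end{proposition}
This is the isometry of \cite{Ba} on the space of hermitian matrices, restricted to invariant polynomials. Indeed, the heat operator is invertible on polynomials and commutes with conjugation, and $Z_t$ has the law of $\sqrt{t/2}\,(W+iW')$ with $W'$ an independent copy of $W$.

Let $\phi(w)=((w-a_j)^{-1})_{j=1}^n$, and let $\langle\cdot,\cdot\rangle$ be the bilinear pairing. Denote by $\mathcal H_s$ the Hilbert space of functions on $\Lambda_s$ of the form
\[
g=\sum_{k\ge1}\langle G_k,\phi^{\otimes k}\rangle,\quad G_k\in(\R^n)^{\otimes k},\qquad \|g\|_s^2=\inf\sum_{k\ge1}ks^{-k}|G_k|^2<\infty,
\]
where the infimum is over all such representations.

\begin{lemma}\label{l1}
(1) $|g|\le\|g\|_s$ on $\Lambda_{2s}$, and $\|g\|_{\lambda s}^2\le\|g\|_s^2/\lambda$ for $\lambda\ge1$.

(2) $\int_{\Lambda_s^+}(\Im g)^2y^{-2}dxdy\le4\pi\|g\|_s^2$.

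(3) $\|h\|^2_{256s}\le C\cE_s$. If $\cE_s\le1$, there is $v\in H^1_{loc}(\C)$ with $v=r$ on $\Lambda_{512s}$ and $\|v-1\|_\infty^2+\int_\C|\nabla v|^2\le C\cE_s$.
\end{lemma}

\subsection*{The lower bound}
Put $\sB=1-\sH^2>0$ and $K=2(1-\sB^2)/\sB^2$. We show that
\begin{equation}\label{low}
\cE_{32\lambda t}\le CK/\lambda\qquad\text{whenever }\lambda\ge\max\{2,CK\}.
\end{equation}
For small $\sH$ we have $K\le16\sH^2$, so $\lambda=2$ gives assertion (1).

Let $f$ have means $m_a,m_b$ and variances $V_a,V_b$ under the two laws, and let $u_a,u_b$ be the square roots of the densities. Then
\[
\sB\,(m_a-m_b)=\int u_a\,(f-m_b)u_b-\int u_b\,(f-m_a)u_a .
\]
Since $(f-m_b)u_b\perp u_b$, the first integral is at most $\sqrt{(1-\sB^2)V_b}$ in modulus, and similarly for the second. This gives the known inequality (cf.\ \cite{Ni})
\[
(m_a-m_b)^2\le K(V_a+V_b).
\]

Take the $f$ that corresponds to $F(p)=\ell(p)$, where $\ell$ is a real linear functional on polynomials of degree at most $n$. Put $\phi_S=\prod_{j\in S}(w-a_j)^{-1}$. Then
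$p_{A+Z_t}=p_a\sum_S(-1)^{|S|}\phi_S\det (Z_t)_{S\times S}$. The principal minors are orthogonal and have second moments $|S|!\,t^{|S|}$. By (\ref{SB}),
\[
m_a=\ell(p_a),\qquad V_a=\sum_{S\ne\emptyset}|S|!\,t^{|S|}\,\ell(p_a\phi_S)^2,
\]
and likewise for $b$. As $\ell$ is arbitrary, duality gives $p_b-p_a=p_ag_a+p_bg_b$. Here $g_a=\sum_{S\neq\emptyset} c_S\phi_S$ with real $c_S$ satisfying $\sum c_S^2/(|S|!\,t^{|S|})\le K$, and $g_b$ has the same form with $b$ in place of $a$. Thus
\[
r=\frac{1+g_a}{1-g_b}.
\]

Put $\sigma=\lambda t$ and $\varepsilon^2=K/\lambda$, which is small. Distribute each $c_S$ equally among the orderings of $S$. Since $k\lambda^{-k}\le1/\lambda$, we obtain $\|g_a\|_\sigma\le\varepsilon$, and the same for $g_b$ in the space built from $b$. On the set $U=\{2\sigma I_a<1,\ 2\sigma I_b<1\}$, Lemma \ref{l1}(1) gives $|g_a|,|g_b|\le\varepsilon$. So $h$ extends to $U$ as the principal logarithm of $r$. It is real on $U\cap\R$, and $|h|\le3\varepsilon$ and $|\Im h|\le2|\Im g_a|+2|\Im g_b|$. By Lemma \ref{l1}(2),
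\[
\int_{U\cap\C^+}\vartheta^2y^{-2}dxdy\le C\varepsilon^2 .
\]

It remains to check that $\Lambda^+_{32\sigma}\subset U$. If not, we can move vertically upwards to a point $w$ with $I_a(w)<1/(32\sigma)$ and $I_b(w)=1/(16\sigma)$. All $a_j,b_j$ are at distance at least $4\sqrt\sigma$ from $w$, so $B(w,2\sqrt\sigma)\subset U$. Apply the Cauchy estimate for $h'$ if $y\ge\sqrt\sigma$. If $y<\sqrt\sigma$, apply it for $h''$ and use that $h'$ is real on $\R$. In both cases $I_b(w)-I_a(w)=-\Im h'(w)/y\le C\varepsilon/\sigma$, which is impossible for small $\varepsilon$. This proves (\ref{low}).

\subsection*{The upper bound}
Assertion (2) follows from Lemma \ref{l1}(3) and the next statement.

\begin{proposition}\label{pmain}
Let $t\ge C_1\sigma$. Suppose that $v\in H^1_{loc}(\C)$ equals $r$ outside $D_\sigma$ and that $\|v-1\|_\infty^2+\int_\C|\nabla v|^2\le\varepsilon^2$, with $\varepsilon\le 1/C_1$. Then $\chi^2\le C\varepsilon^2$.
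\end{proposition}

By scaling we take $\sigma=1$. In view of (\ref{SB}), we must bound $|F(p_b)|^2$ by $\E|F(p_{A+Z_t})|^2$. To do so, we add nearly the same random polynomial to $p_a$ and to $p_b$. For $p_b$ this can only increase the mean of $\log|F|$. For $p_a$ it has less effect than adding $Z_{t/2}$ to $A$. The perturbation moves the zeros of both polynomials to curves in the complex plane, where they lie close together.

\medskip\noindent\textbf{Step 1. Groups of eigenvalues.}

\begin{lemma}\label{l2}
There are a partition of $\{1,\dots,n\}$ into groups $S_\alpha$ of sizes $m_\alpha$, and disjoint intervals $J_\alpha=[c_\alpha-\rho_\alpha,c_\alpha+\rho_\alpha]$ with $\rho_\alpha\ge1$, such that
\begin{equation}\label{win}
\rho_\alpha^2\le m_\alpha\le3\rho_\alpha^2,\quad |a_j-c_\alpha|\le3\rho_\alpha\ \ (j\in S_\alpha),\quad D_1\subset\bigcup_\alpha B(c_\alpha,30\rho_\alpha).
\end{equation}
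The points that form one-element groups are at mutual distances greater than $2$. Let $v_\alpha$ be the mean of the trace of $v$ on $J_\alpha$, and put
\begin{gather*}
e_\alpha=\sup_{d\ge\rho_\alpha}\rho_\alpha d^{-2}\|v-v_\alpha\|_{L^2(B(c_\alpha,d))},\\
d_{\alpha\gamma}=|c_\alpha-c_\gamma|+\rho_\alpha+\rho_\gamma,\qquad k_{\alpha\gamma}=\rho_\alpha\rho_\gamma/d_{\alpha\gamma}^2 .
\end{gather*}
Then $|v_\alpha-1|\le\varepsilon$ and
\begin{equation}\label{sums}
\sum_\alpha k_{\alpha\gamma}\le1,\qquad \sum_\alpha e_\alpha^2+\sum_{\alpha,\gamma}k_{\alpha\gamma}|v_\alpha-v_\gamma|^2\le C\varepsilon^2 .
\end{equation}
\end{lemma}

We number the groups $1,2,\dots$ so that $\rho_\alpha$ does not decrease and the one-element groups come first. Put $p_\alpha=\prod_{j\in S_\alpha}(w-a_j)$. Since the intervals are disjoint, for all $w$ and $d$ we have
\begin{equation}\label{count}
\sum\{\rho_\alpha:\ \rho_\alpha\le d,\ |c_\alpha-w|\le d\}\le2d .
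\end{equation}

Let $L=10^4$. If $w$ lies in some disc $B(c_\alpha,L\rho_\alpha)$, let $\alpha(w)$ be the last such index. The function $r$ may be very large near the real axis. The next lemma controls it there.

\begin{lemma}\label{l3}
There is an absolute constant $M\ge10^5$ such that the function
$\Psi(w)=\sum_\alpha\log^+\big((M\rho_\alpha)^{m_\alpha}/|p_\alpha(w)|\big)$ has the following properties for $w\ne a_j$. First, $|r(w)-1|e^{-\Psi(w)}\le\varepsilon$. Second, if $\alpha=\alpha(w)$ is defined, then for every $\gamma$
\begin{equation}\label{mp}
|r(w)-v_\gamma|\,e^{-\Psi(w)}\le Ce^{-\rho_\alpha^2}\big(e_\alpha+|v_\alpha-v_\gamma|\big).
\end{equation}
\end{lemma}

\noindent\textbf{Step 2. Random lemniscates.} Fix $\delta=10^{-4}$. For $m_\alpha\ge2$, $R\in[M\rho_\alpha,2M\rho_\alpha]$ and $|\zeta_\alpha|=R^{m_\alpha}$, put
\[
\Gamma_\alpha=\{|p_\alpha|=R^{m_\alpha}\},\qquad \theta_\alpha=\frac{p_\alpha}{p_\alpha-\zeta_\alpha},\qquad \lambda_\alpha=\min\Big\{\Big|\frac{p_\alpha}{\zeta_\alpha}\Big|,\Big|\frac{\zeta_\alpha}{p_\alpha}\Big|\Big\}.
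\]
For $m_\alpha=1$ put $\zeta_\alpha=0$, $\theta_\alpha=1$ and $\lambda_\alpha=0$. In both cases we call the zeros of $p_\alpha-\zeta_\alpha$ the \emph{roots of the group} $\alpha$.

\begin{lemma}\label{l4}
Let $m_\alpha\ge2$.

(1) $\Gamma_\alpha\subset B(c_\alpha,3M\rho_\alpha)$. The roots are simple and at mutual distances at least $1/\rho_\alpha$. If $R$ has a density bounded by $2/(M\rho_\alpha)$ and $\arg\zeta_\alpha$ is independent and uniform, then a uniformly chosen root has a planar density bounded by $C/\rho_\alpha^2$.

(2) There is a $2$-Lipschitz function on $\C$, not depending on $R$, that equals $R$ on $\Gamma_\alpha$. Moreover, $\lambda_\alpha(w)\le(1+c\,\dist(w,\Gamma_\alpha)/\rho_\alpha)^{-m_\alpha}$.

(3) At distance at least $\delta/\rho_\alpha$ from the roots,
\[
|\theta_\alpha|\le(1+C\lambda_\alpha)\min\{1,|p_\alpha/\zeta_\alpha|\},\qquad|1-\theta_\alpha|\le C\min\{1,|\zeta_\alpha/p_\alpha|\}.
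\]
\end{lemma}

We choose $\zeta_1,\zeta_2,\dots$ in turn. Suppose $m_\gamma\ge2$. For $\alpha<\gamma$ put
\[
\mu_{\alpha\gamma}=\rho_\alpha^2/(\rho_\alpha+\dist(c_\alpha,\Gamma_\gamma))^2 .
\]
The average of $\mu_{\alpha\gamma}$ over $R\in[M\rho_\gamma,2M\rho_\gamma]$ is at most $Ck_{\alpha\gamma}$. Indeed, the Lipschitz function in Lemma \ref{l4}(2) bounds this average by $C\rho_\alpha/\rho_\gamma$, which suffices if $|c_\alpha-c_\gamma|\le6M\rho_\gamma$. Otherwise $\mu_{\alpha\gamma}\le C\rho_\alpha^2/d_{\alpha\gamma}^2$. Call $R$ \emph{admissible} if

(a) $\sum_{\alpha<\gamma}\mu_{\alpha\gamma}\le C_2$;

(b) for each $\alpha<\gamma$, the curve $\Gamma_\gamma$ is at distance at least $3\delta/\rho_\alpha$ from the roots of the group $\alpha$.

\noindent For large $C_2$, condition (a) excludes at most a quarter of the values of $R$, by (\ref{sums}) and Markov's inequality. In (b) only groups with $|c_\alpha-c_\gamma|\le7M\rho_\gamma$ matter, and each of their roots excludes a set of measure at most $12\delta/\rho_\alpha$. By (\ref{win}) and (\ref{count}), the total is at most $36\delta\cdot14M\rho_\gamma<M\rho_\gamma/4$.

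Given the past, we take $R$ uniform on the admissible set and $\arg\zeta_\gamma$ independent and uniform. The conditional density of $R$ is at most $2/(M\rho_\gamma)$, so
\begin{equation}\label{Emu}
\E\,\mu_{\alpha\gamma}\le Ck_{\alpha\gamma}.
\end{equation}
For $m_\gamma=1$ we set $\mu_{\alpha\gamma}=0$.

Starting from $q_0=p_a$ and $\tilde q_0=p_b$, define
\begin{equation}\label{rec}
q_\gamma=q_{\gamma-1}-\zeta_\gamma\frac{q_{\gamma-1}}{p_\gamma},\qquad \tilde q_\gamma=\tilde q_{\gamma-1}-v_\gamma\zeta_\gamma\frac{q_{\gamma-1}}{p_\gamma}.
\end{equation}
These are monic polynomials of degree $n$. Denote the last ones by $q=\prod(p_\alpha-\zeta_\alpha)$ and $\tilde q$. The difference $\tilde q_\gamma-v_\gamma q_\gamma$ equals $\tilde q_{\gamma-1}-v_\gamma q_{\gamma-1}$. Hence
$\tilde q_\gamma/q_\gamma=\theta_\gamma\,\tilde q_{\gamma-1}/q_{\gamma-1}+(1-\theta_\gamma)v_\gamma$. With $\Theta_\alpha=\prod_{\beta>\alpha}\theta_\beta$ we get
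\begin{equation}\label{pu}
\frac{\tilde q}q=r\Theta_0+\sum_\alpha v_\alpha(1-\theta_\alpha)\Theta_\alpha,\qquad
\Theta_\gamma+\sum_{\alpha>\gamma}(1-\theta_\alpha)\Theta_\alpha=1\quad(\gamma\ge0).
\end{equation}

\medskip\noindent\textbf{Step 3. Each zero of $q$ has a zero of $\tilde q$ nearby.} For a root $\xi$ of the group $\gamma$, let $\Delta_\xi$ be the closed disc with centre $\xi$ and radius $\delta/\rho_\gamma$. By (b) and Lemmas \ref{l2} and \ref{l4}, these $n$ discs are disjoint. Moreover, a point $w\in\partial\Delta_\xi$ is at distance at least $\delta/\rho_\alpha$ from the roots of each group $\alpha$. So Lemma \ref{l4}(3) applies at $w$ to all groups with $m_\alpha\ge2$. We claim that at such a point
\begin{equation}\label{lam}
\lambda_\alpha\le Ck_{\alpha\gamma}\quad(\alpha>\gamma),\qquad \lambda_\alpha+|1-\theta_\alpha|\le C\mu_{\alpha\gamma}\quad(\alpha<\gamma).
\end{equation}
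Only $m_\alpha\ge2$ needs proof. Let $\alpha>\gamma$. By (b), $\dist(w,\Gamma_\alpha)\ge\delta/\rho_\gamma$. Lemma \ref{l4}(2) and the inequality $(1+u)^m\ge mu$ give $\lambda_\alpha\le C\rho_\gamma/\rho_\alpha$, which suffices if $d_{\alpha\gamma}\le20M\rho_\alpha$. Otherwise $\dist(w,\Gamma_\alpha)\ge d_{\alpha\gamma}/2$, and $(1+u)^m\ge m^2u^2/4$ gives $\lambda_\alpha\le C/d_{\alpha\gamma}^2$.

Now let $\alpha<\gamma$. If $\dist(c_\alpha,\Gamma_\gamma)\le8M\rho_\alpha$, then $\mu_{\alpha\gamma}\ge c$ and (\ref{lam}) is clear. Otherwise $w$ lies outside $\Gamma_\alpha$, at distance at least $\dist(c_\alpha,\Gamma_\gamma)/2$ from it. Then (\ref{lam}) follows from Lemma \ref{l4}(2),(3).

By (\ref{lam}), (\ref{sums}) and (a), we have $\sum_\alpha\lambda_\alpha\le C$ on $\partial\Delta_\xi$. Hence, for every set $T$ of groups,
\begin{equation}\label{prod}
\Big|\prod_{\alpha\in T}\theta_\alpha\Big|\le C\prod_{\alpha\in T,\ m_\alpha\ge2}\min\{1,|p_\alpha/\zeta_\alpha|\}.
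\end{equation}
The one-element groups contribute at most $C$ to $\Psi(w)$, since their points are separated and at distance at least $\delta$ from $w$. Therefore $|\Theta_0|\le Ce^{-\Psi}$ on $\partial\Delta_\xi$.

By (\ref{pu}), $\tilde q/q=\varphi+\psi$, where
\begin{align*}
\varphi&=v_\gamma\Theta_\gamma+\sum_{\alpha>\gamma}v_\alpha(1-\theta_\alpha)\Theta_\alpha,\\
\psi&=(r-v_\gamma)\Theta_0+\sum_{\alpha<\gamma}(v_\alpha-v_\gamma)(1-\theta_\alpha)\Theta_\alpha .
\end{align*}
The function $\varphi$ is holomorphic on $\Delta_\xi$. On $\partial\Delta_\xi$ we have $\sum_{\alpha>\gamma}|(1-\theta_\alpha)\Theta_\alpha|\le C$. Indeed, a term with $|p_\alpha|\ge|\zeta_\alpha|$ is at most $C\lambda_\alpha$. If $\alpha_1<\alpha_2<\dots$ are the other indices, then by (\ref{prod}) the term $\alpha_i$ is at most $C\lambda_{\alpha_{i+1}}$, and the last one is at most $C$. So (\ref{pu}) gives $|\varphi-1|\le C\varepsilon$ on $\Delta_\xi$. Also, on $\partial\Delta_\xi$,
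\begin{equation}\label{psi}
|\psi|\le C|r-v_\gamma|e^{-\Psi}+C\sum_{\alpha<\gamma}\mu_{\alpha\gamma}|v_\alpha-v_\gamma|\le C\varepsilon,
\end{equation}
by Lemma \ref{l3} and (a).

For small $\varepsilon$, the argument principle shows that $\tilde q$ has exactly one zero $\tilde\xi$ in $\Delta_\xi$. This accounts for all its zeros. Moreover,
\[
\tilde\xi-\xi=-\frac1{2\pi i}\oint_{\partial\Delta_\xi}\log(1+\psi/\varphi)\,dw .
\]
Hence $|\tilde\xi-\xi|^2$ is at most $C/m_\gamma$ times the mean of $|\psi|^2$ over $\partial\Delta_\xi$.

\medskip\noindent\textbf{Step 4. The total displacement.} We prove
\begin{equation}\label{disp}
\E\sum_\xi|\tilde\xi-\xi|^2\le C\varepsilon^2 .
\end{equation}
By (\ref{sums}), it is enough to bound the contribution of the group $\gamma$ by
\begin{equation}\label{one}
Ce_\gamma^2+C\sum_\alpha k_{\alpha\gamma}\big(e_\alpha^2+|v_\alpha-v_\gamma|^2\big).
\end{equation}
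For the sum in (\ref{psi}) this follows from the Schwarz inequality, (a) and (\ref{Emu}).

Consider the first term in (\ref{psi}). If $m_\gamma=1$, then $\alpha=\alpha(w)$ is defined on $\partial\Delta_\xi$, and $d_{\alpha\gamma}\le C\rho_\alpha$. So $e^{-2\rho_\alpha^2}\le Ck_{\alpha\gamma}$, and (\ref{mp}) gives (\ref{one}). If $m_\gamma\ge2$, Lemma \ref{l4}(1) bounds the contribution by
\[
C\rho_\gamma^{-2}\int_{B(c_\gamma,4M\rho_\gamma)}|r-v_\gamma|^2e^{-2\Psi}dxdy .
\]
Where $\alpha(w)$ is not defined we have $r=v$, and this part is at most $Ce_\gamma^2$. The part where $\alpha(w)=\alpha$ has area at most $C\min\{\rho_\alpha,\rho_\gamma\}^2$. It is empty unless $d_{\alpha\gamma}\le C\max\{\rho_\alpha,\rho_\gamma\}$, and in that case
\[
\rho_\gamma^{-2}\min\{\rho_\alpha,\rho_\gamma\}^2e^{-2\rho_\alpha^2}\le C\,\frac{\min\{\rho_\alpha,\rho_\gamma\}}{\max\{\rho_\alpha,\rho_\gamma\}}\le Ck_{\alpha\gamma}.
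\]
Again (\ref{mp}) gives (\ref{one}). This proves (\ref{disp}).

\medskip\noindent\textbf{Step 5. Comparison with the Ginibre ensemble.}

\begin{lemma}\label{l5}
Let $\Phi$ be a continuous plurisubharmonic function on the monic polynomials of degree $m\ge2$, bounded below and of at most logarithmic growth. For every $m\times m$ matrix $X_0$ and every $R>0$ with $R^2\le mt/20$,
\[
\frac1{2\pi}\int_0^{2\pi}\Phi(p_{X_0}-R^me^{iu})\,du\le\E\,\Phi(p_{X_0+Z_t}).
\]
\end{lemma}

Let $f$ and $F$ be as in Proposition \ref{pSB}, with $F(p_b)\ne0$. Let $z\in\C^n$ have independent circular Gaussian coordinates of variance $t/2$. For $u\in\C^n$ put
\[
\Phi(p_u)=\log\E|F(p_{u+z})|^2=\log\sum_{l\in\mathbb{N}_0^n}\frac{(t/2)^{|l|}}{l!}\,|\partial_u^lF(p_u)|^2 .
\]
This is a symmetric plurisubharmonic function of $u$. It is bounded below, because one of the derivatives is a non-zero constant. As a function of the coefficients it is continuous and plurisubharmonic off the discriminant hypersurface, hence everywhere. Taylor's formula and the Schwarz inequality give
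\[
\log|F(p_{\tilde u})|^2\le \frac2t|\tilde u-u|^2+\Phi(p_u).
\]
Each step in (\ref{rec}) adds to $\tilde q_{\gamma-1}$ a polynomial with a uniform phase. Since $\log|F|^2$ is plurisubharmonic, (\ref{disp}) yields
\begin{equation}\label{ch1}
\log|F(p_b)|^2\le\E\log|F(\tilde q)|^2\le C\varepsilon^2+\E\,\Phi(q).
\end{equation}

Take $C_1\ge160M^2$. Then the radius of each group satisfies $R^2\le m_\gamma t/40$. Going from the last group to the first, we replace $p_\gamma-\zeta_\gamma$ by the characteristic polynomial of $\mathrm{diag}(a_j)_{j\in S_\gamma}+Z^{(\gamma)}_{t/2}$, with independent matrices $Z^{(\gamma)}_{t/2}$. To do this, we condition on $\zeta_1,\dots,\zeta_{\gamma-1}$ and $|\zeta_\gamma|$ and apply Lemma \ref{l5}. If $m_\gamma=1$, we use the sub-mean value inequality instead. We obtain $\E\Phi(q)\le\E\Phi(p_{A+Z'})$, where $Z'$ is the block diagonal matrix formed by the $Z^{(\gamma)}_{t/2}$.

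For any matrix $X$ we have $e^{\Phi(p_X)}\le\E|F(p_{X+Z_{t/2}})|^2$. To see this, put $X$ in Schur form and delete the off-diagonal entries of $Z_{t/2}$; by the sub-mean value inequality, this can only lower the right-hand side. The same inequality lets us fill in the entries missing from $Z'$. By Jensen's inequality,
\begin{equation}\label{ch2}
\E\,\Phi(q)\le\log\E|F(p_{A+Z_t})|^2 .
\end{equation}

Combining (\ref{SB}), (\ref{ch1}) and (\ref{ch2}), we get
\[
\Big(\int f\,dP_b^t\Big)^2\le e^{C\varepsilon^2}\int f^2dP_a^t .
\]
Symmetric polynomials are dense in $L^2(P_a^t)$. Also $dP_b^t/dP_a^t\in L^2(P_a^t)$, since this holds for the Gaussian matrix laws. Hence $1+\chi^2\le e^{C\varepsilon^2}$. This proves Proposition \ref{pmain} and Theorem \ref{t1}.

\section{Proof of auxiliary statements for Theorem \ref{t1}}
\textbf{Proof of Lemma \ref{l1}.} The Schwarz inequality gives
$|g(w)|^2\le-\|g\|_s^2\log(1-sI_a(w))$. This is the first part of (1). The second part follows from the definition of the norm.

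Put $z(w)=w+s\sum(w-a_j)^{-1}$. Then
\[
z(w)-z(w')=(w-w')\big(1-s\langle\phi(w),\phi(w')\rangle\big),\qquad\Im z(w)=y\,(1-sI_a(w)).
\]
So $z:\Lambda_s^+\to\C^+$ is injective and proper, hence a conformal bijection (cf.\ \cite{Bi}). For an orthonormal basis $(g_i)$ of $\mathcal H_s$ we have $\sum g_i(w)g_i(w')=-\log(1-s\langle\phi(w),\phi(w')\rangle)$. Therefore
\begin{align*}
\sum_i\Im g_i(w)\,\Im g_i(w')&=\frac12\log\Big|\frac{w-\bar w'}{w-w'}\Big|-\frac12\log\Big|\frac{z(w)-\overline{z(w')}}{z(w)-z(w')}\Big|\\
&=\pi\big(G_{\C^+}(w,w')-G_{\Lambda_s^+}(w,w')\big),
\end{align*}
where $G_U$ is the Dirichlet Green function of $-\Delta$ in $U$. This is the covariance of the harmonic part of a Gaussian free field \cite{She}; compare \cite{Bor} for its role in random matrix dynamics.

Let $\mathcal D(U)$ be the completion of $C_c^\infty(U)$ in the Dirichlet norm. The space $\mathcal D(\C^+)$ consists of the functions $u$ with $\nabla u\in L^2$ and $u/y\in L^2$. The orthogonal complement of $\mathcal D(\Lambda_s^+)$ in it consists of the functions harmonic in $\Lambda_s^+$. Their restrictions to $\Lambda_s^+$, with the quotient norm, form a space with reproducing kernel $G_{\C^+}-G_{\Lambda^+_s}$. Comparing the kernels, we see that these restrictions are exactly the functions $\Im g$, $g\in\mathcal H_s$, and that
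\begin{equation}\label{dir}
\|g\|_s^2=\frac1\pi\min\Big\{\int_{\C^+}|\nabla u|^2:\ u\in\mathcal D(\C^+),\ u=\Im g\text{ on }\Lambda_s^+\Big\}.
\end{equation}
Hardy's inequality $\int u^2/y^2\le4\int|\nabla u|^2$ now gives (2).

To prove (3), assume $\cE_s<\infty$ and put
\[
\eta(x)=\inf\Big\{y>0:\ 64s\sum_j(|x-a_j|+y)^{-2}\le1\Big\}.
\]
This function is $1$-Lipschitz. The sum here lies between $I_a(x+iy)/2$ and $I_a(x+iy)$. Hence, within $\C^+$,
\[
\Lambda^+_{256s}\subset\{y\ge2\eta(x)\},\qquad\{y\ge\eta(x)/4\}\subset\Lambda_s^+ .
\]
If $y>\eta(x)$, the disc $B(w,y/2)$ lies in $\Lambda_s^+$. The interior gradient estimate for $\vartheta$ on these discs gives $\int_{y>\eta(x)}|h'|^2\le C\cE_s$.

Let $y^*=\max\{y,\eta(x)+y/2\}$ and $w^*=x+iy^*$. The map $w\mapsto w^*$ is bi-Lipschitz from $\C^+$ onto $\{y>\eta(x)\}$, with absolute constants. Put
\[
\tilde h(w)=\Re h(w^*)+i\,\frac y{y^*}\,\vartheta(w^*).
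\]
Since $|\nabla(y/y^*)|\le C/y^*$, we have $\int_{\C^+}|\nabla\tilde h|^2\le C\cE_s$. Also $\Im\tilde h/y\in L^2$, and $\tilde h=h$ on $\Lambda^+_{256s}$. By (\ref{dir}), $\vartheta=\Im g$ on $\Lambda^+_{256s}$ for some $g$ with $\|g\|^2_{256s}\le C\cE_s$. Both $g$ and $h$ vanish at infinity, so $g=h$.

By (1), $|h|\le\|h\|_{256s}$ on $\Lambda^+_{512s}$. Extend $\tilde h$ to $\C$ by $\tilde h(\bar w)=\overline{\tilde h(w)}$. Compose it with the nearest point projection onto the disc of radius $\|h\|_{256s}$ about $0$, and exponentiate. The result is the required function $v$. $\Box$

\medskip
\textbf{Proof of Lemma \ref{l2}.} Repeat the following step until no points remain. Choose the largest integer $k$ for which some closed interval $J$ of length $2\sqrt k$ contains at least $k$ of the remaining points. Let $c$ be its centre and $\rho=\sqrt k$. Remove, as a new group, all remaining points in $[c-3\rho,c+3\rho]$.

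By maximality, no interval of length $2\rho$ holds more than $k$ remaining points. So the group has between $k$ and $3k$ elements. A later interval is not longer than $J$ and contains a point farther than $3\rho$ from $c$, so it misses $J$. The point of a one-element group lies in its own interval, which gives the separation statement.

If $w\in D_1$, then for some $k$ there are $k$ points within distance $\sqrt k$ of $w$. Among their groups, let $\alpha$ have the largest $\rho_\alpha$. If $\rho_\alpha\le\sqrt k$, then (\ref{count}) with $d=4\sqrt k$ gives $k\le3\rho_\alpha\cdot8\sqrt k$. In all cases $\sqrt k\le24\rho_\alpha$, and so $|w-c_\alpha|\le27\rho_\alpha$. This proves (\ref{win}).

The first bound in (\ref{sums}) follows by summing the inequalities
$k_{\alpha\gamma}\le\frac12\int_{J_\alpha}\rho_\gamma(|u-c_\gamma|+\rho_\gamma)^{-2}du$. By the Schwarz inequality and the trace inequality for $\dot H^{1/2}(\R)$,
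\[
\sum_{\alpha,\gamma}k_{\alpha\gamma}|v_\alpha-v_\gamma|^2\le\frac14\iint_{\R^2}\frac{|v(u)-v(u')|^2}{(u-u')^2}\,du\,du'\le C\varepsilon^2 .
\]

Let $\mathsf m_\alpha$ be the infimum over $B(c_\alpha,\rho_\alpha)$ of the uncentred maximal function of $|\nabla v|$. These discs are disjoint, so the maximal theorem gives $\sum\rho_\alpha^2\mathsf m_\alpha^2\le C\varepsilon^2$. For $d\ge\rho_\alpha$, let $\bar v_d$ be the mean of $v$ over $B(c_\alpha,d)$. The Sobolev--Poincar\'e inequality for $W^{1,1}$ gives $\|v-\bar v_d\|_{L^2(B(c_\alpha,d))}\le Cd^2\mathsf m_\alpha$. Summing over dyadic radii and using the $W^{1,1}$ trace inequality on $J_\alpha$, we get $|\bar v_d-v_\alpha|\le Cd\,\mathsf m_\alpha$. Thus $e_\alpha\le C\rho_\alpha\mathsf m_\alpha$. $\Box$

\medskip
\textbf{Proof of Lemma \ref{l3}.} If $\alpha(w)$ is not defined, then $w\notin D_1$ and $|r(w)-1|\le\varepsilon$. So let $\alpha=\alpha(w)$ and $\rho=\rho_\alpha$. Every group $\beta$ satisfies
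\begin{equation}\label{alt}
\rho_\beta\le\max\{\rho,\ |w-c_\beta|/L\}.
\end{equation}
By (\ref{win}) it follows that $D_1\subset\{z:|\Im(z-w)|\le2L\rho+|z-w|/100\}$.

Put $\Sigma=w+\rho\Sigma_0$, where $\Sigma_0=\{z:|\Im z|<4L+|\Re z|/10\}$. For $z\in\partial\Sigma$, the disc $B(z,c|z-w|)$ misses $D_1$, so $v=r$ is holomorphic in it. The mean value property gives
\begin{equation}\label{bdry}
|r(z)-1|\le\varepsilon,\qquad|r(z)-v_\alpha|\le Ce_\alpha|z-w|/\rho\qquad(z\in\partial\Sigma).
\end{equation}

Let $G$ be the Green function of $\Sigma$, normalized by $G(w,z)\sim-\log|z-w|$, and let $\omega$ be the harmonic measure seen from $w$. The domain $\Sigma_0$ is fixed, and its two ends are sectors of opening less than $\pi/3$. Hence
\[
G(w,z)\le\log^+\frac\rho{|z-w|}+C\Big(1+\frac{|z-w|}\rho\Big)^{-3},\qquad\int\log\frac{|z-w|}\rho\,d\omega(z)\le C .
\]
For any constant $v_0$, the function $\log|r-v_0|-\sum_jG(\cdot,a_j)$ is subharmonic and bounded above in $\Sigma$. So (\ref{bdry}) yields
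\begin{equation}\label{PL}
|r(w)-1|\le\varepsilon e^{Q},\qquad |r(w)-v_\alpha|\le Ce_\alpha e^{Q},\qquad Q=\sum_jG(w,a_j).
\end{equation}

It remains to bound $Q$. Let $d\ge\rho$. By (\ref{alt}), a group with a point within distance $d$ of $w$ has $\rho_\beta\le d$. So, by (\ref{count}), there are at most $24d^2$ such points. The cubic terms therefore contribute at most $C\rho^2$ to $Q$.

The logarithmic terms involve only groups with $\rho_\beta\le\rho$, and the sum of these $\rho_\beta$ is at most $8\rho$. For such a group,
\[
\sum_{j\in S_\beta}\log^+\frac\rho{|w-a_j|}\le m_\beta\log\frac\rho{\rho_\beta}+\log^+\frac{(9\rho_\beta)^{m_\beta}}{|p_\beta(w)|}.
\]
Indeed, either $|w-a_j|\le9\rho_\beta$ for all $j\in S_\beta$, or $|w-a_j|\ge3\rho_\beta$ for all $j\in S_\beta$. Since $m_\beta\log(\rho/\rho_\beta)\le3\rho\rho_\beta$, we obtain
\[
Q\le C_3\rho^2+\sum_\beta\log^+\frac{(9\rho_\beta)^{m_\beta}}{|p_\beta(w)|},
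\]
where $C_3$ does not depend on $M$.

Replacing $9$ by $M$ decreases no term of this sum. Since $|p_\alpha(w)|\le(2L\rho)^{m_\alpha}$, it increases the term $\beta=\alpha$ by at least $\rho^2\log(M/2L)$. For $M\ge2Le^{C_3+1}$ we get $0\le Q\le\Psi(w)-\rho^2$. Both assertions now follow from (\ref{PL}). $\Box$

\medskip
\textbf{Proof of Lemma \ref{l4}.} We drop the index $\alpha$ and translate its centre $c_\alpha$ to $0$. For $|w|\ge M\rho/8$, let $\tau$ be the branch of $p^{1/m}$ with $\tau\sim w$ at infinity. Then $|\tau-w|\le4\rho$. So $|\tau'-1|\le32/M$ on $O=\{|w|\ge M\rho/4\}$. Hence $\tau$ is bi-Lipschitz on $O$ with constant $2$, and $\tau(O)$ contains $\{|z|\ge M\rho/2\}$. Outside $O$ we have $|p|^{1/m}<M\rho/2$.

The roots are the preimages under $\tau$ of the $m$ values of $\zeta^{1/m}$, which are at least $4R/m$ apart. This gives (1).

In (2), take the function $\max\{|p|^{1/m},M\rho/2\}$. We have $\dist(w,\Gamma)\le C\big||p(w)|^{1/m}-R\big|$. Also $\lambda^{-1/m}\ge1+\big||p|^{1/m}-R\big|/R$. The bound for $\lambda$ follows.

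If $\lambda\le1/2$, then (3) follows from $|p-\zeta|\ge(1-\lambda)\max\{|p|,|\zeta|\}$. If $\lambda>1/2$, then $w\in O$. Choose a root $\xi$ with $|\arg(\tau(w)/\tau(\xi))|\le\pi/m$, and put $z=m\log(\tau(w)/\tau(\xi))$. Then $|\Re z|\le\log2$, $|\Im z|\le\pi$ and $|z|\ge cm|w-\xi|/R\ge c$. Thus $|p/\zeta-1|=|e^z-1|\ge c$, which gives (3). $\Box$

\medskip
\textbf{Proof of Lemma \ref{l5}.} Put
\[
\bar\Phi(p,\sigma)=\frac1{2\pi}\int_0^{2\pi}\Phi(p-e^{\sigma+iu})\,du .
\]
This function is plurisubharmonic in $(p,\sigma)$ and depends on $\sigma$ only through $\Re\sigma$. It is convex and non-decreasing in $\Re\sigma$.

Write $Z_t=Z+Z'$ with independent matrices of variance $t/2$, and put $X=X_0+Z$. We use the reduction to Hessenberg form, as is done for $X_0=0$ in \cite{KV}. Fix a unit vector $u_1$. Let $\beta_lu_{l+1}$, with $\beta_l\ge0$ and $|u_{l+1}|=1$, be the component of $Xu_l$ orthogonal to $u_1,\dots,u_l$. Put $\Pi(X)=\beta_1\cdots\beta_{m-1}$.

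In the basis $(u_l)$ the matrix $X$ is upper Hessenberg. Adding $\eta$ to its $(1,m)$ entry changes $p_X$ to $p_X-\eta\Pi(X)$. Let $\eta$ be this entry of $Z'$, and delete the other entries of $Z'$ by the sub-mean value inequality. Convexity of $\bar\Phi$ then gives
\[
\E\Phi(p_{X_0+Z_t})\ge\E\,\bar\Phi(p_X,\sigma(X)),\qquad\sigma(X)=\log\Pi(X)+\E\log|\eta| .
\]

The function $\Pi$ vanishes only on an algebraic hypersurface. So, for almost every $Z$, the function $\lambda\mapsto\sigma(X_0+\lambda Z)$ is continuous on the circle $|\lambda|=1$. Let $\hat\sigma$ be its harmonic extension to the unit disc. Since $\hat\sigma$ is the real part of a holomorphic function, $\bar\Phi(p_{X_0+\lambda Z},\hat\sigma(\lambda))$ is subharmonic in $\lambda$. The law of $\lambda Z$ is the same for all $|\lambda|=1$. Using convexity once more, we obtain
\[
\E\,\bar\Phi(p_X,\sigma(X))\ge\E\,\bar\Phi(p_{X_0},\hat\sigma(0))\ge\bar\Phi(p_{X_0},\E\,\sigma(X)).
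\]

Given $Zu_1,\dots,Zu_{l-1}$, the vector $Zu_l$ is again a centred Gaussian vector of variance $t/2$. So $\beta_l$ is the norm of a shifted Gaussian vector in $\C^{m-l}$. By subharmonicity, the shift can only increase the mean of the logarithm. Hence $\E\log\beta_l^2\ge\log((m-l)t/2)-\gamma_E$, where $\gamma_E$ is Euler's constant. Also $\E\log|\eta|^2=\log(t/2)-\gamma_E$, and $(m-1)!\ge(m/2e)^m$. Therefore
\[
2\,\E\sigma(X)\ge m\log\frac{mt}{4e^{1+\gamma_E}}\ge m\log\frac{mt}{20}\ge2m\log R .
\]
Monotonicity of $\bar\Phi$ completes the proof. $\Box$

\section{Proof of Theorems \ref{t2} and \ref{t3}}
\textbf{Proof of Theorem \ref{t2}.} Take $\lambda=C/\sB^2$ in (\ref{low}), with $C$ large. This gives $t_*\le Ct/\sB^2<\infty$. So $d_{TV}\ge1-\sB\ge1-C\sqrt{t/t_*}$, provided $t_*>0$.

By Lemma \ref{l1}, $\cE_{\lambda s}\le C\cE_s/\lambda$ for all $\lambda\ge1$. Hence $\cE_s\le Ct_*/s$ for $s>t_*$. In particular $t_*>0$, since $\vartheta\not\equiv0$. Theorem \ref{t1}(2) with $s=t/(512C_0\kappa)$ now gives the upper bound. If this $s$ is at most $t_*$, the bound is trivial. $\Box$

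\medskip
\textbf{Proof of Theorem \ref{t3}.} Here constants may depend on $N^{(0)}$. Note that $h'=n(f_a-f_b)$.

Fix $\sigma>0$. By (i), for each $u\in S$ there is $\rho$ with $N^{(0)}((u-\rho,u+\rho))>4\rho^2/\sigma$. Then $B(u,\rho)\subset D_{\sigma/n}$ for large $n$. By compactness, $D_{\sigma/n}$ contains a fixed neighbourhood of $S$ for large $n$. On the other hand, $\Omega_{\sigma/n}$ lies within distance $\sqrt\sigma$ of the points $a_j$. By (ii), we can therefore fix $\sigma$ and $\delta$ so that, for $s=\sigma/n$ and large $n$,
\[
\Omega_{512s}\subset D_{t/C_0},\qquad \Lambda_s\subset\{w:\dist(w,S)\ge2\delta\}.
\]

Let $U=\{w:\dist(w,S)\ge\delta\}$ and $\varepsilon=\sup_U|h'|$. We may assume that $\varepsilon$ is small. Since $h'=O(w^{-2})$ at infinity, the maximum principle gives $|h'|\le C\varepsilon(1+|w|)^{-2}$ on $U$. Integrating down from $i\infty$, we get $|\vartheta|\le C\varepsilon/(1+|w|)$ on $U\cap\C^+$. The boundary values of $\vartheta$ belong to $\pi\mathbb Z$, so they vanish on $U\cap\R$. For $y\le\delta$ we can thus integrate up from the real axis. Altogether,
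\[
|\vartheta|/y\le C\varepsilon(1+|w|)^{-1}(1+y)^{-1}\quad\text{on }\Lambda_s^+ .
\]
So $\cE_s\le C\varepsilon^2$, and Theorem \ref{t1}(2) gives the upper bound.

For large fixed $R$ we have $\{|w|\ge R/2\}\subset\Lambda_{64/n}$. If $\cE_{64/n}$ is finite, the boundary values of $\vartheta$ vanish on this set, and $\vartheta$ extends to an odd harmonic function in $|w|>R/2$. The interior gradient estimate gives $\max_{|w|=R}|h'|^2\le C\cE_{64/n}$. Theorem \ref{t1}(1) gives the lower bound. $\Box$

\medskip
\textbf{Proof of the claims in the remarks.} Assume (\ref{doub}). Let $a_j$ be the point nearest to $w$, at distance $d$. At most $K2^{(k+1)q}\nu(a_j,d)$ points lie within distance $2^kd$ of $w$. Summing over $k$, we get $I_a(w)\le C(K,q)\,\nu(a_j,d)/d^2$. Since $I_a^*(w)\ge\nu(a_j,d)/(2d)^2$, the ratio $\kappa$ is bounded.

For the zeros of $T_n$ and $\rho\le2$, we have $\nu(a_j,\rho)\asymp1+n\rho(1-a_j^2+\rho)^{-1/2}$. So (\ref{doub}) holds with $q=1$.

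Write $w=\cos(\phi-i\psi)$ with $0<\phi<\pi$ and $\psi>0$, and let $s=m/n^2$ with $C\le m\le\sqrt n$. Counting the zeros near $w$ gives $I_a\ge cn/(\psi+1/n)$ for $\psi\le1$. It also gives $I_a\le Cn/y$ for $|x|\le1/2$ and $y\ge1/n$. Therefore
\[
\{|x|\le1/2,\ y\ge Cm/n\}\subset\Lambda_s^+\subset\{n\psi\ge cm\}.
\]
Since $r=1-1/(2T_n)$, on $\Lambda_s^+$ we have $|\vartheta|\asymp e^{-n\psi}|\sin n\phi|$. Also $y=\sin\phi\sinh\psi$ and $|\sin n\phi|\le n\sin\phi$. Integration gives
\[
c\,n\,m^{-2}e^{-Cm}\le\cE_s\le Cn^4e^{-cm}.
\]
Hence $t_*\asymp n^{-2}\log n$. $\Box$

\end{document}
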